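\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\IR{{\mathbb{R}}}
\newcommand{\E}{\varepsilon}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\PD}{\mathcal{P}}

\begin{document}

\title{Optimal Lower Estimates on Pull-in Distances in MEMS Models and Related Nonlinear Eigenvalue Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it pull-in distance} for the Dirichlet problem $-\Delta u=\lambda f(x)F(u)$ on a smooth bounded domain $\Omega\subset\IR^N$ is the $L^\infty$-norm of its extremal solution. Cowan and Ghoussoub gave a lower bound for it which deteriorates when the {\it permittivity profile} $f$ is not constant. We show that the pull-in distance always exceeds the maximizer $t_F$ of $t/F(t)$, and that on any given $\Omega$ every larger value in the domain of $F$ is produced by some profile. If $f$ is constant and $\Omega$ is mean convex, the optimal lower bound in every dimension is the pull-in distance of an interval. For the MEMS nonlinearity $F(u)=(1-u)^{-2}$, these two optimal constants are $\frac13$ and $0.3883\ldots$ For profiles with $\sup f\le\kappa\inf f$ on mean convex domains, and $F''(t_F)>0$, the optimal bound exceeds $t_F$ by an amount of exact order $\kappa^{-1/2}$, uniformly in $N$. For $\kappa>1$, it is in general not given by the one-dimensional problem.
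\end{abstract}

\section{Introduction}

This paper concerns the nonlinear eigenvalue problem
$$
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda f(x)F(u)&\hbox{in }\Omega,\\[1mm]
u&=&0&\hbox{on }\pOm.
\end{array}\right.\eqno{(P_{\lambda,f})}
$$
Here $\Omega\subset\IR^N$ is a smooth bounded domain, $\lambda>0$, and the \emph{permittivity profile} $f\not\equiv0$ is nonnegative and H\"older continuous on $\overline\Omega$. The function $F$ is smooth, increasing and strictly convex on $[0,a_F)$, with $F(0)=1$. It is assumed throughout to be either \emph{regular} ($a_F=\infty$ and $F(t)/t\to\infty$) or \emph{singular} ($a_F=1$ and $F(t)\to\infty$ as $t\nearrow1$).

A solution $u$ is \emph{classical} if $\|u\|_{L^\infty}<a_F$, and it then lies in $C^{2,\alpha}(\overline\Omega)$. Let $\mu_1(\lambda,u)$ be the first Dirichlet eigenvalue of $-\Delta-\lambda fF'(u)$. We call $u$ \emph{stable} if $\mu_1(\lambda,u)>0$ and \emph{semi-stable} if $\mu_1(\lambda,u)\ge0$. The supremum of those $\lambda$ for which a classical solution exists is denoted by $\lambda^*=\lambda^*(\Omega,f)$. The following facts are standard (see \cite{CR,GG,CG}).

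\begin{prop}\label{standard}
The number $\lambda^*$ is positive and finite, and it does not increase when the domain is enlarged. For $0<\lambda<\lambda^*$ there is a minimal solution $u_\lambda$, which is classical, stable, and lies below every nonnegative classical supersolution. The map $\lambda\mapsto u_\lambda\in C(\overline\Omega)$ is continuous and increasing, and tends to $0$ as $\lambda\to0$. If the extremal solution $u^*:=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ satisfies $\|u^*\|_{L^\infty}<a_F$, then it is a classical solution of $(P_{\lambda^*,f})$ and $\mu_1(\lambda^*,u^*)=0$.
\end{prop}

Our subject is the \emph{pull-in distance}
\[
\PD(\Omega,f):=\|u^*\|_{L^\infty}\in(0,a_F].
\]
By Proposition \ref{standard}, every $M\in(0,\PD(\Omega,f))$ is the maximum of some minimal solution. Whether $\PD<a_F$ is the much studied regularity problem for $u^*$. For $f\equiv1$, see Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} in the regular case and Bruera and Cabr\'e \cite{BC} in the singular case.

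The size of $\PD$ matters in applications. When $N=2$ and $F(u)=(1-u)^{-2}$, problem $(P_{\lambda,f})$ describes the membrane of an electrostatic MEMS device, and $\PD$ is the fraction of the gap that the membrane can travel before it snaps through. Pelesko \cite{P} and Guo, Pan and Ward \cite{GPW} studied numerically how this responds to the choice of $f$. Cowan and Ghoussoub \cite[Theorem 2.1]{CG} proved that
\begin{equation}\label{CGbound}
\PD(\Omega,f)\ge(F')^{-1}\left(\max\left\{\frac1{B_F}\frac{\inf_\Omega f}{\sup_\Omega f},\ \frac1{C_F}\frac{\int_\Omega f\phi_\Omega}{\sup_\Omega f}\right\}\right),
\end{equation}
where $B_F=\max t/F(t)$, $C_F=\int_0^{a_F}dt/F(t)$, $\phi_\Omega$ is the first Dirichlet eigenfunction with integral $1$, and $(F')^{-1}=0$ below $F'(0)$. Let $t_F$ be the maximizer of $t/F(t)$. Since $F'(t_F)=1/B_F>1/C_F$, the right side of (\ref{CGbound}) equals $t_F$ for constant profiles and is smaller for all others.

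Aghajani, Tehrani and Ghoussoub \cite{ATG}, and Aghajani and Tehrani \cite{AT}, later gave pointwise lower bounds that depend on the geometry. Combined with the lower bound for $\lambda^*$ by the torsion function, estimates of this type give the domain-free inequality $\int_0^{\PD}dt/F\ge B_F$, which is weaker than $\PD\ge t_F$. Our aim is to find the optimal lower bounds.

The paper is organized as follows. In section 2, we show that $\PD(\Omega,f)>t_F$ for all domains and profiles, and that this is the only restriction: on any domain, every value in $(t_F,a_F)$ is a pull-in distance. For $N\ge2$, the constant $t_F$ is optimal even when $f\equiv1$.

In section 3, we show that for $f\equiv1$ the infimum of $\PD$ over convex, or mean convex, domains of $\IR^N$ is the pull-in distance $m_F$ of an interval. This raises the bound (\ref{CGbound}) from $\frac13$ to $0.3883\ldots$ in the MEMS case, and from $1$ to $1.1868\ldots$ for $F(u)=e^u$. These results have linear antecedents, which guided us. The product of $\lambda_1(\Omega)$ and the maximum of the torsion function has infimum $\pi^2/8$ over convex domains (Payne \cite{Pa}), and infimum $1$ over all domains (van den Berg \cite{vdB}; Henrot, Lucardesi and Philippin \cite{HLP}).

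In section 4, we consider profiles with $\sup f\le\kappa\inf f$ on mean convex domains, and show that the optimal gain over $t_F$ is of order $\kappa^{-1/2}$, with constants independent of $N$. Section 3 suggests that the optimal bound might be the one-dimensional one for every $\kappa$. In section 5, we show that for each $\kappa>1$ this fails for a suitable $F$.

We end with some notation. The function
\[
g(t):=tF'(t)-F(t)
\]
is strictly increasing, with $g(0)=-1$ and $g(t_F)=0$. Using $u$ as a test function in the equation and in the stability inequality gives
\begin{equation}\label{testu}
\int_\Omega f\,u\,g(u)\le0\qquad\hbox{for every semi-stable classical solution }u.
\end{equation}
The torsion function $w_\Omega$ solves $-\Delta w_\Omega=1$ with zero boundary values, and $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$. The outer normal is $\nu$, and $H$ is the sum of the principal curvatures of $\pOm$, so that
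\begin{equation}\label{split}
\Delta u=\Delta_{\pOm}u+Hu_\nu+u_{\nu\nu}\qquad\hbox{on }\pOm.
\end{equation}
The domain is \emph{mean convex} if $H\ge0$. This includes smooth convex domains and intervals.

\section{Lower estimates on general domains}

The main result of this section is the following.

\begin{thm}\label{general}
Let $F$ be a regular or singular nonlinearity.
\begin{enumerate}
\item For every domain $\Omega$ and every profile $f$, we have $\PD(\Omega,f)>t_F$.
\item For every domain $\Omega$ and every $M\in(t_F,a_F)$, there is a smooth profile $f>0$ on $\overline\Omega$ with $\PD(\Omega,f)=M$.
\item If $N\ge2$, then $\inf_{\Omega\subset\IR^N}\PD(\Omega,1)=t_F$.
\end{enumerate}
\end{thm}

For the usual nonlinearities this reads as follows.

\begin{cor}
For all dimensions, domains and profiles, the following bounds hold and are optimal.
\begin{enumerate}
\item If $F(u)=(1-u)^{-p}$ with $p>0$, then $\|u^*\|_{L^\infty}>\frac1{p+1}$.
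\item If $F(u)=(1+u)^p$ with $p>1$, then $\|u^*\|_{L^\infty}>\frac1{p-1}$.
\item If $F(u)=e^u$, then $\|u^*\|_{L^\infty}>1$.
\end{enumerate}
\end{cor}

\begin{remark}\rm
Suppose $f$ vanishes somewhere, as the power-law profiles on a ball do. Then (\ref{CGbound}) gives nothing for $e^u$, and at most $1-(2/3)^{1/3}=0.126\ldots$ in the MEMS case.
\end{remark}

\subsection{Varying the profile}

Part 1 is elementary. It follows from Proposition \ref{standard} and the next lemma, whose uniqueness assertion is the classical convexity argument.

\begin{lemma}\label{degenerate}
Let $u$ be a classical solution of $(P_{\lambda,f})$ with $\mu_1(\lambda,u)=0$, and let $\phi>0$ be the corresponding eigenfunction. Then
\begin{equation}\label{identity}
\int_\Omega f\,\phi\,g(u)=0,
\end{equation}
and $\|u\|_{L^\infty}>t_F$. If $v$ is a classical solution of $(P_{\lambda',f})$ with $\lambda'\ge\lambda$, then $\lambda'=\lambda$ and $v=u$. In particular, $\lambda=\lambda^*$ and $u=u^*$.
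\end{lemma}

\begin{proof}
Both $\lambda\int fF(u)\phi$ and $\lambda\int fF'(u)u\phi$ equal $\int\nabla u\cdot\nabla\phi$, which gives (\ref{identity}). If $u\le t_F$, then (\ref{identity}) forces $u=t_F$ on the open set $\{f>0\}$. This is impossible, since $-\Delta u>0$ there.

Testing the equation for $v-u$ on $\phi$ gives
\[
\int_\Omega f\phi\,\Big[(\lambda'-\lambda)F(v)+\lambda\big(F(v)-F(u)-F'(u)(v-u)\big)\Big]=0.
\]
By strict convexity, $\lambda'=\lambda$ and $v=u$ on $\{f>0\}$. Thus $v-u$ is harmonic, and $v=u$. It follows that $\lambda=\lambda^*$. Finally, $u^*\le u$, so $u^*$ is classical and equals $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, part 2]
Let $\mathcal C$ be the set of superharmonic $u\in C^\infty(\overline\Omega)$ that vanish on $\pOm$ and have maximum $M$. Each $u\in\mathcal C$ solves $(P_{1,f_u})$ with $f_u:=-\Delta u/F(u)$. The corresponding eigenvalue $\mu(u):=\mu_1(1,u)$ is continuous for the $C^2$ norm. We first show that it takes both signs on $\mathcal C$.

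Fix a closed ball in $\Omega$. Let $U$ equal $1$ on this ball, vanish on $\pOm$, and be harmonic in between. Given $0\le\theta\in C_c^\infty(0,1)$ with $\int_0^1s\theta(s)\,ds=M$, set
\[
u=\int_0^1\min\{U,s\}\,\theta(s)\,ds.
\]
Then $u\in\mathcal C$, $-\Delta u=\theta(U)|\nabla U|^2$ and $u\ge MU$. If $\theta$ is supported in $(t_F/M,1)$, then $u>t_F$ wherever $f_u>0$, and so $\mu(u)<0$ by (\ref{testu}).

Now let $K=\max_{[0,M]}F'/F$. Since $\int_0^1ds/s=\infty$, we can also choose $\theta$ with $\theta(s)\le1/(8Ks^2)$. Testing $-\Delta U\ge0$ on $\psi^2/U$ and using the Cauchy-Schwarz inequality gives Hardy's inequality
\[
\int_\Omega\frac{|\nabla U|^2}{4U^2}\psi^2\le\int_\Omega|\nabla\psi|^2,\qquad\psi\in C_c^\infty(\Omega).
\]
As $f_uF'(u)\le|\nabla U|^2/(8U^2)$, this choice gives $\mu(u)\ge\lambda_1(\Omega)/2>0$.

Add a small multiple of $w_\Omega$ to each of these two functions, join the results by a segment, and normalize each function on the segment to have maximum $M$. This is a path in $\mathcal C$ along which $f_u>0$ on $\overline\Omega$ and $\mu$ changes sign. At a zero of $\mu$, Lemma \ref{degenerate} shows that $u$ is the extremal solution for $f_u$.
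\end{proof}

\subsection{Varying the domain}

We need a Liouville property that goes back to Berestycki, Caffarelli and Nirenberg \cite{BCN}. The last coordinate is denoted by $y$.

\begin{lemma}\label{liouville}
Let $D=\IR^2$, or $D=\omega\times\IR$ with $\omega$ a smooth bounded domain. Let $c\in L^\infty(D)$ be such that $\mathcal Q(\psi):=\int_D(|\nabla\psi|^2-c\psi^2)\ge0$ on $C_c^\infty(D)$. If $z\in C^1(\overline D)$ is a bounded weak solution of $-\Delta z=cz$ vanishing on $\partial D$ and on $\{y=0\}$, then $z\equiv0$.
\end{lemma}

\begin{proof}
In both cases there are cutoffs $\eta_k$ with bounded support, equal to $1$ on $D\cap B_k$, with $\int_D|\nabla\eta_k|^2\to0$. Testing the equation on $z^+\eta_k^2$ gives $\mathcal Q(z^+\eta_k)=\int(z^+)^2|\nabla\eta_k|^2\to0$. By the Cauchy-Schwarz inequality for $\mathcal Q$, the function $z^+$ is itself a weak solution. It vanishes on $\{y=0\}$, hence everywhere by the strong maximum principle. The same applies to $z^-$.
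\end{proof}

The next lemma lets us raise the dimension of an example by one.

\begin{lemma}\label{lift}
Let $f$ be a profile on $\omega\subset\IR^N$. Regard it also as a profile, independent of $y$, on the smooth domain
\[
\Omega_L:=\{(x,y)\in\omega\times\IR:\ y^2<L^2w_\omega(x)\}.
\]
Then $\limsup_{L\to\infty}\PD(\Omega_L,f)\le\PD(\omega,f)$. If $\omega$ is an interval or an ellipsoid, then $\Omega_L$ is an ellipsoid.
\end{lemma}

\begin{proof}
The last assertion holds because $w_\omega$ is then quadratic. Suppose that $\PD(\omega,f)<M<\PD(\Omega_L,f)$ along a sequence $L\to\infty$. Let $u_L$ be the minimal solution on $\Omega_L$ with maximum $M$, and let $\lambda_L\le\lambda^*(\Omega_1,f)$ be its parameter. We have $\lambda_L>\lambda^*(\omega,f)$, since otherwise the extremal solution on $\omega$ would be a supersolution with maximum less than $M$.

By minimality, $u_L$ is even in $y$. Hence $\partial_yu_L$, which solves the linearized equation, is nonpositive on the boundary of $\Omega_L\cap\{y>0\}$. By stability it is nonpositive inside. So $u_L(x_L,0)=M$ for some $x_L$. The maximum principle gives $u_L\le Cw_\omega(x)$ with $C$ independent of $L$, so the $x_L$ stay in a compact subset of $\omega$.

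A subsequence therefore converges in $C^2_{\rm loc}$ to a semi-stable solution $u$ on $\omega\times\IR$, with parameter $\lambda\ge\lambda^*(\omega,f)$. It is even in $y$, has maximum $M$, and satisfies $0\le u\le Cw_\omega$. By elliptic regularity it is bounded in $C^2(\overline\omega\times\IR)$. Lemma \ref{liouville} gives $\partial_yu\equiv0$. By Lemma \ref{degenerate}, $u$ is then the extremal solution on $\omega$, which contradicts $M>\PD(\omega,f)$.
\end{proof}

As in \cite{vdB,HLP}, we shall use perforated domains. We need the following theorem of Cioranescu and Murat \cite{CM}. Given a disc $B_R\subset\IR^2$, there are domains $\Omega_k$, each obtained by removing finitely many disjoint closed discs contained in $B_R$, with this property. If $h_k\to h$ in $L^2(B_R)$ and $z_k\in H_0^1(\Omega_k)$ solves $-\Delta z_k=h_k$, then $z_k$, extended by zero, converges weakly in $H_0^1(B_R)$ to the solution of $-\Delta z+z=h$. (The holes of their periodic array that meet $\partial B_R$ can be omitted, since the limit is identified with compactly supported test functions.)

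\begin{proof}[Proof of Theorem \ref{general}, part 3]
By Lemma \ref{lift} we may take $N=2$. Suppose that $M>t_F$ and that $\PD(\Omega,1)>M$ for all planar domains. Fix $R\ge1$, and let $u_k$ be the minimal solution on $\Omega_k$ with maximum $M$, with parameter $\lambda^{(k)}$.

Given $\psi\in C_c^\infty(B_R)$, the choice $h_k=h=-\Delta\psi+\psi$ yields $\psi_k\in H_0^1(\Omega_k)$ such that
\begin{equation}\label{recovery}
\psi_k\to\psi\ \hbox{ in }L^2,\qquad\int|\nabla\psi_k|^2=\int h\psi_k\to\int(|\nabla\psi|^2+\psi^2).
\end{equation}
Since $\lambda^*(\Omega_k,1)\le B_F\lambda_1(\Omega_k)$ by \cite[Proposition 2.1]{CG}, it follows that $\limsup\lambda^{(k)}\le B_F(\lambda_1(B_1)+1)$. Along a subsequence, $\lambda^{(k)}\to\lambda$, and $u_k\to u_R$ weakly in $H_0^1(B_R)$ and almost everywhere. Then $0\le u_R\le M$ and
\begin{equation}\label{strange}
-\Delta u_R+u_R=\lambda F(u_R),\qquad\lambda\int F'(u_R)\psi^2\le\int(|\nabla\psi|^2+\psi^2)\quad\hbox{for }\psi\in C_c^\infty(B_R),
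\end{equation}
where the inequality comes from (\ref{recovery}) and the stability of $u_k$.

The zero extensions satisfy $-\Delta u_k\le C$ in $\IR^2$. The mean value inequality on a disc of radius $r$ about a maximum point of $u_k$ gives, in the limit, $M\le\max u_R+Cr^2$. Hence $\max u_R=M$. So $u_R$ is positive, and by \cite{GNN} it is radial with $u_R(0)=M$.

Letting $R\to\infty$ along a subsequence, we obtain a radial solution $0\le u\le M$ of (\ref{strange}) on $\IR^2$, for some $\lambda\ge0$, with $u(0)=M$. Its gradient is bounded, so Lemma \ref{liouville} gives $\partial_yu\equiv0$, and therefore $u\equiv M$. Now (\ref{strange}) says that $M=\lambda F(M)$ and $\lambda F'(M)\le1$. Thus $g(M)\le0$, contrary to $M>t_F$.
\end{proof}

\section{Lower estimates on mean convex domains}

In this section $f\equiv1$, and we write $m_F:=\PD((-1,1),1)$.

\begin{thm}\label{convex}
Let $F$ be a regular or singular nonlinearity and let $N\ge2$. Every mean convex domain $\Omega\subset\IR^N$ satisfies
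\[
\PD(\Omega,1)>m_F.
\]
The constant is optimal in every dimension: it is the infimum of $\PD(\Omega,1)$ over the ellipsoids of $\IR^N$.
\end{thm}

\begin{cor}\label{values}
Let $\Omega$ be mean convex and $f\equiv1$. The following bounds hold and are optimal in every dimension.
\begin{enumerate}
\item If $F(u)=(1-u)^{-2}$, then $\|u^*\|_{L^\infty}\ge m=0.3883\ldots$, where $m$ is the root of
\[
\sqrt m\,\operatorname{artanh}\sqrt m+\frac1{3(1-m)}=1.
\]
\item If $F(u)=e^u$, then $\|u^*\|_{L^\infty}\ge2\log\cosh b=1.1868\ldots$, where $b\tanh b=1$.
\end{enumerate}
\end{cor}

\begin{remark}\rm
By Theorem \ref{general}, $m_F>t_F$, and neither the assumption on $\Omega$ nor the one on $f$ can be dropped.
\end{remark}

We first record the one-dimensional facts that we need.

\begin{lemma}\label{oned}
We have $m_F<a_F$, and $m_F$ is the unique maximizer on $(0,a_F)$ of
\[
T(M):=\int_0^M\Big(2\int_t^MF\Big)^{-1/2}dt.
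\]
\end{lemma}

\begin{proof}
A minimal solution on $(-1,1)$ with maximum $M$ is even and concave, so $u\ge M(1-|x|)$. Since $tg^+(t)$ is nondecreasing and $tg(t)\ge tg^+(t)-t_F$, inequality (\ref{testu}) gives
\[
\frac1M\int_0^Mtg^+(t)\,dt\le t_F.
\]
The left side tends to infinity as $M\to a_F$. This is clear if $F$ is regular, and follows from $g=t^2(F/t)'$ if $F$ is singular. Hence $m_F<a_F$. For each $M\in(0,a_F)$ there is exactly one solution on $(-1,1)$ with maximum $M$, and its parameter is $T(M)^2$. Lemma \ref{degenerate} now gives the second claim.
\end{proof}

Corollary \ref{values} follows from the theorem by differentiating
\[
T(M)=\sqrt{\tfrac{1-M}2}\,\Big(\sqrt M+(1-M)\operatorname{artanh}\sqrt M\Big)\qquad\hbox{and}\qquad T(2\log\cosh b)=\frac{\sqrt2\,b}{\cosh b},
\]
in the MEMS and exponential cases respectively.

We shall also use the classical gradient bound given by Payne's $P$-function method. See \cite{S}, and \cite[Section 2]{MP} for this formulation.

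\begin{lemma}\label{payne}
Let $\Omega$ be mean convex, and let $u$ be a classical solution of $(P_{1,1})$ with maximum $M$. Then $|\nabla u|^2\le2\int_u^MF(t)\,dt$ on $\overline\Omega$.
\end{lemma}

The idea is now to write the one-dimensional linearized solution as a function $h$ of the height, and to transplant it to $\Omega$. The convexity of $F$ makes $h$ convex, which is the sign needed to apply Lemma \ref{payne}.

\begin{proof}[Proof of Theorem \ref{convex}]
Suppose that $M:=\PD(\Omega,1)\le m_F$. Then $u:=u^*$ is classical, and after a dilation $\lambda^*=1$. Let $\phi>0$ solve $-\Delta\phi=F'(u)\phi$ with zero boundary values. Put $Q(t):=2\int_t^MF$.

Since $M\le m_F$, there is an even semi-stable solution $v$ of $v''+F(v)=0$ on $(-T,T)$, where $T=T(M)$, with $v(0)=M$ and $v(\pm T)=0$. It satisfies $(v')^2=Q(v)$. Let $z$ solve
\[
z''+F'(v)z=0,\qquad z(0)=1,\quad z'(0)=0.
\]
Then $z$ is even. It is positive on $(-T,T)$, by semi-stability and the strict domain monotonicity of the first eigenvalue.

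Define $h$ on $[0,M]$ by $z=h(v)$. Being smooth and even, $v$ and $z$ are smooth functions of $x^2$. Since $v''(0)\ne0$ and $v'<0$ on $(0,T]$, the function $h$ is smooth on the closed interval $[0,M]$. It is positive on $(0,M]$ and solves
\begin{equation}\label{hode}
Qh''-Fh'+F'h=0.
\end{equation}
Differentiating and using $Q'=-2F$, we get $Qh'''-3Fh''=-F''h$, that is, $(Q^{3/2}h'')'=-Q^{1/2}F''h$. As $Q(M)=0$ and $F$ is strictly convex,
\begin{equation}\label{hconvex}
Q(t)^{3/2}h''(t)=\int_t^MQ^{1/2}F''h>0\qquad\hbox{for }0\le t<M.
\end{equation}
By (\ref{hode}), (\ref{hconvex}) and Lemma \ref{payne},
\[
-\Delta h(u)-F'(u)h(u)=h''(u)\big(Q(u)-|\nabla u|^2\big)\ge0\qquad\hbox{in }\Omega.
\]
Multiplying by $\phi$ and integrating by parts gives
\[
\int_\Omega\phi\,h''(u)\big(Q(u)-|\nabla u|^2\big)=h(0)\int_{\pOm}\phi_\nu\le0.
\]
Hence $|\nabla u|^2=Q(u)$ wherever $u<M$. Differentiating this in the normal direction on $\pOm$, where $u_\nu\ne0$, we obtain $u_{\nu\nu}=-F(0)=\Delta u$. By (\ref{split}), $H\equiv0$. This is impossible, because $N\ge2$ and so $H>0$ at a boundary point farthest from the origin.

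Optimality follows by applying Lemma \ref{lift} $N-1$ times, starting from an interval.
\end{proof}

\section{Effect of the contrast of the profile on pull-in distances}

Estimate (\ref{CGbound}) involves the contrast $\sup f/\inf f$. By Theorem \ref{general}, the contrast plays no role in the optimal bound over all domains when $N\ge2$. On mean convex domains it does. For $\kappa\ge1$, let
\[
d_N(\kappa):=\inf\big\{\PD(\Omega,f):\ \Omega\subset\IR^N\hbox{ mean convex},\ \sup\nolimits_\Omega f\le\kappa\inf\nolimits_\Omega f\big\}.
\]
Theorem \ref{convex} says that $d_N(1)=m_F$, and Lemma \ref{lift} gives $d_N(\kappa)\le d_1(\kappa)$.

\begin{thm}\label{contrast}
Suppose $F''(t_F)>0$. There are constants $c,C>0$, depending only on $F$, such that
\[
t_F+\frac c{\sqrt\kappa}\le d_N(\kappa)\le t_F+\frac C{\sqrt\kappa}\qquad\hbox{for all }N\ge1\hbox{ and }\kappa\ge1.
\]
\end{thm}

Since we have no control on $\nabla f$, we need a substitute for Lemma \ref{payne} that does not differentiate the equation. We use a two-point maximum principle; see Andrews and Xiong \cite{AX} for this method in the autonomous case.

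\begin{lemma}\label{gradient}
Let $\Omega$ be mean convex. Suppose $u\in C^2(\overline\Omega)$ vanishes on $\pOm$, has maximum $M$, and satisfies $0\le-\Delta u\le b$. Then $|\nabla u|^2\le36\,b\,(M-u)$.
\end{lemma}

\begin{proof}
We may assume $b=\frac19$. Fix $M'>M$ and let $z=\sqrt{M'-u}$, so that
\begin{equation}\label{zeq}
-|\nabla z|^2\le z\Delta z\le\tfrac1{18}-|\nabla z|^2.
\end{equation}
It suffices to show that $|\nabla z|\le1$. For $p\ge q>0$ let $\Phi(p,q)=(p-q)(2-q/p)\ge p-q$. We claim that $\Phi(z(x),z(y))-|x-y|\le0$ for all $x,y\in\overline\Omega$ with $z(x)\ge z(y)$.

If not, this function has a positive maximum at some $(x,y)$. Then $p:=z(x)>q:=z(y)$, so $x\ne y$. Also $y\in\Omega$, because $z$ equals its maximum on $\pOm$. Set
\[
r=\frac qp,\qquad\alpha=\Phi_p=2-r^2,\qquad\beta=-\Phi_q=3-2r,\qquad e=\frac{x-y}{|x-y|},\qquad\Delta'=\Delta-\partial_{ee},
\]
and note that $\Phi_{pp}\ge0$ and $\Phi_{qq}=2/p$. Varying $y$ gives $\nabla z(y)=e/\beta$ and $\beta z_{ee}(y)\ge2/(p\beta^2)$. With (\ref{zeq}) and $\beta\le3$, this yields
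\begin{equation}\label{aty}
q\beta\,\Delta'z(y)\le\frac16-\frac1\beta-\frac{2r}{\beta^2}<0.
\end{equation}

Suppose $x\in\pOm$. Then $x$ is a boundary point nearest to $y$, so $e=\nu(x)$. Moving $x$ along $\pOm$ with $x-y$ fixed shows that the restriction of $z$ to the translate $\pOm+y-x$ has a local minimum at $y$. Formula (\ref{split}) on this translate gives $\Delta'z(y)\ge H(x)/\beta\ge0$, contrary to (\ref{aty}).

Suppose $x\in\Omega$. Varying $x$ gives $\nabla z(x)=e/\alpha$ and $z_{ee}(x)\le0$, so $q\alpha\,\Delta'z(x)\ge-r/\alpha$ by (\ref{zeq}). Translating both points orthogonally to $e$ gives $\alpha\Delta'z(x)\le\beta\Delta'z(y)$. By (\ref{aty}),
\[
\frac16\ge\frac1\beta-\frac r\alpha+\frac{2r}{\beta^2}=\frac{(1-r)(2-r)}{\alpha\beta}+\frac{2r}{\beta^2}\ge\frac{1-r}3+\frac{2r}9\ge\frac29,
\]
where we used $\alpha\le2$ and $(2-r)/\beta\ge\frac23$. This is again a contradiction.
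\end{proof}

The second ingredient is a weighted form of Reilly's identity \cite{R}.

\begin{lemma}\label{reilly}
Let $\Omega$ be mean convex, and let $u,\phi\in C^2(\overline\Omega)$ vanish on $\pOm$, with $0\le u\le M$. Then
\[
\int_\Omega|\nabla u|^2|\nabla\phi|^2\le\int_\Omega\Big[(M^2-u^2)(\Delta\phi)^2-u\,\Delta u\,|\nabla\phi|^2-2u\,\Delta\phi\,\nabla u\cdot\nabla\phi\Big].
\]
\end{lemma}

\begin{proof}
Let $Y=D^2\phi\,\nabla\phi-\Delta\phi\,\nabla\phi$. The identity
\[
\int_\Omega\Big[(M^2-u^2)\big(|D^2\phi|^2-(\Delta\phi)^2\big)-2u\nabla u\cdot Y\Big]=M^2\int_{\pOm}Y\cdot\nu
\]
is the divergence theorem when $\phi$ is smooth, and holds for $\phi\in C^2(\overline\Omega)$ by density. By (\ref{split}), $Y\cdot\nu=-H\phi_\nu^2\le0$. It remains to drop the term $|D^2\phi|^2$ and to note that
\[
-2\int_\Omega u\nabla u\cdot D^2\phi\,\nabla\phi=-\int_\Omega u\nabla u\cdot\nabla|\nabla\phi|^2=\int_\Omega(|\nabla u|^2+u\Delta u)|\nabla\phi|^2.\qedhere
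\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{contrast}]
All constants below depend only on $F$. For the lower bound, let $(\Omega,f)$ be admissible. Since $m_F>t_F$, we may assume that $M:=\PD(\Omega,f)\le m_F$. Then $u:=u^*$ is classical. Let $\phi$ be as in Lemma \ref{degenerate}, and set
\[
\delta=M-t_F>0,\qquad s=M-u,\qquad V=-\Delta u,\qquad a=\min V,\qquad b=\max V,\qquad k=\frac{F'(u)}{F(u)}.
\]
Then $b/a\le C\kappa$, $0\le k\le C$ and $-\Delta\phi=kV\phi$. By Hopf's lemma, $\theta:=\phi/u\in C^1(\overline\Omega)$. We shall compare
\[
I:=\int_\Omega Vu\theta^2\qquad\hbox{and}\qquad E:=\int_\Omega u^2|\nabla\theta|^2+\int_\Omega sVu\theta^2
\]
in both directions.

Integrating $|\nabla\phi|^2=u^2|\nabla\theta|^2+\nabla u\cdot\nabla(u\theta^2)$ gives
\[
\int_\Omega u^2|\nabla\theta|^2=\int_\Omega Vu\theta^2(uk-1)=\int_\Omega Vu\theta^2\,\frac{g(u)}{F(u)}.
\]
Since $g'(t_F)>0$, the function $g/F$ is the product of $t-t_F$ and a positive continuous function on $[0,m_F]$. As $u-t_F=\delta-s$, we get $g(u)/F(u)\le C\delta-cs$. Therefore
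\begin{equation}\label{EI}
E\le C\delta I.
\end{equation}

For the other direction, Lemma \ref{gradient} gives
\[
|\nabla\phi|^2+\phi^2|\nabla u|^2\le C\big(u^2|\nabla\theta|^2+bs\theta^2\big).
\]
Using this, Lemma \ref{reilly}, and the bounds $V\le b$ and $\phi^2\le Mu\theta^2$, we obtain
\[
\int_\Omega|\nabla u|^2|\nabla\phi|^2\le C\int_\Omega sV^2\phi^2+C\int_\Omega uV\big(|\nabla\phi|^2+\phi^2|\nabla u|^2\big)\le CbE.
\]
Also $\int s^2\phi^2\le CE/a$, because $V\ge a$. Testing $-\Delta u\ge0$ on $s\phi^2$ now gives
\begin{equation}\label{middle}
\int_\Omega\phi^2|\nabla u|^2\le2\int_\Omega s\phi\,\nabla u\cdot\nabla\phi\le C(E/a)^{1/2}(bE)^{1/2}\le C\sqrt\kappa\,E.
\end{equation}
Testing $-\Delta u=V$ on $\phi^2$, and using $\int|\nabla\phi|^2=\int kV\phi^2$, gives
\[
\int_\Omega V\phi^2=2\int_\Omega\phi\,\nabla u\cdot\nabla\phi\le C\Big(\int_\Omega\phi^2|\nabla u|^2\Big)^{1/2}\Big(\int_\Omega V\phi^2\Big)^{1/2}.
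\]
So $\int V\phi^2\le C\sqrt\kappa\,E$ by (\ref{middle}). Since $M=u+s$, (\ref{EI}) yields
\[
t_FI\le MI=\int_\Omega V\phi^2+\int_\Omega sVu\theta^2\le C\sqrt\kappa\,E\le C\sqrt\kappa\,\delta I.
\]
Hence $\delta\ge c/\sqrt\kappa$.

For the upper bound, since $d_N(\kappa)\le d_1(\kappa)\le m_F$, we may assume that $N=1$ and that $\E:=\kappa^{-1/2}$ is small. Take an even profile $1\le f\le\kappa$ on $(-1,1)$, with $f=\kappa$ for $|x|\le\E$ and $f=1$ for $|x|\ge2\E$. A minimal solution with maximum $M$ is even and concave, so $u\ge\tau:=M(1-2\E)$ for $|x|\le2\E$. If $\tau>t_F$, then (\ref{testu}) gives
\[
0\ge2\E\kappa\,t_F\,g(\tau)-2t_F,
\]
that is, $g(\tau)\le\E$. Since $g$ is increasing and $g'(t_F)>0$, we have $\tau\le t_F+C\E$ in either case. Hence $M\le t_F+C\E$.
\end{proof}

\section{Failure of the one-dimensional reduction for variable profiles}

For $\kappa=1$ we have $d_N(\kappa)=d_1(\kappa)$ for every $F$. This is the only value of $\kappa$ with that property.

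\begin{thm}\label{failure}
For every $\kappa>1$ there is a regular nonlinearity $F$, with $F''>0$, such that $d_N(\kappa)<d_1(\kappa)$ for all $N\ge2$. The strict inequality is already realized by convex domains.
\end{thm}

We shall take $F$ nearly linear, so that solutions are close to eigenfunctions of a weighted linear problem. In two dimensions, a variable profile can bend the curve on which such an eigenfunction is maximal, and so lengthen it, without changing the eigenfunction near the boundary. A suitable $g$ detects this gain in length.

Let $\rho=\kappa^{-1/2}$ and $f_0(x)=\max\{1,\ \kappa-(\kappa-1)|x|/\rho\}$. Let $v$ be the even solution of $v''+f_0v=0$ with $v(0)=1$. Its first positive zero $\ell$ satisfies $\ell\ge\pi\rho/2>\rho$. Put $t_1=v(\rho)$, $p_1=|v'(\rho)|$ and $p_0=|v'(\ell)|$, so that $p_0^2=p_1^2+t_1^2$. For $t_2\in(t_1,1)$, define
\[
g_0:=-p_0+p_1{\bf 1}_{(t_1,\infty)}+\frac{t_1^2}{\sqrt{\kappa(1-t_2^2)}}\,{\bf 1}_{(t_2,\infty)},\qquad J(u,D):=\int_D(-\Delta u)\,g_0(u).
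\]

\begin{lemma}\label{J1}
Suppose $0<u\le1$ on a bounded open interval $D$, $u=0$ on $\partial D$, and $-u''=Vu$, where $V$ is measurable and $a\le V\le\kappa a$ for some $a>0$. Then $J(u,D)\le0$.
\end{lemma}

\begin{proof}
By scaling we take $a=1$. We may assume $\max u>t_1$, since otherwise $g_0(u)<0$. On either of the two intervals where $u$ is monotone, let $p(t)=\int_{\{u>t\}}(-u'')$. This is the value of $|u'|$ at height $t$, or zero if $t\ge\max u$. Multiplying the equation by $u'$ and integrating gives $p(0)^2\ge p(t_1)^2+t_1^2$ and $p(t_2)^2\le\kappa(1-t_2^2)$. The contribution of this interval to $J$ is therefore at most
\[
-\sqrt{p_1^2+t_1^2}\,\sqrt{p(t_1)^2+t_1^2}+p_1p(t_1)+t_1^2,
\]
which is nonpositive by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{J2}
There are $t_2\in(t_1,1)$, a rectangle $R\subset\IR^2$, a Lipschitz function $1\le f\le\kappa$, and a positive solution of $-\Delta\phi=f\phi$ in $R$, such that $\phi=0$ on $\partial R$, $\max\phi=1$ and $J(\phi,R)>0$.
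\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-\rho/2,\rho/2)$ equal to $1$ near $0$, and a nonzero $\gamma\in C_c^\infty(0,1)$. For small $\eta>0$ and an integer $n\ge1$, let $\Gamma(y)=\eta\sum_{j=0}^{n-1}\gamma(y-j)$ and
\[
\xi(x,y)=(1-\chi(x))\,x+\chi(x)\sqrt{\frac{1-\eta^3}{1+\Gamma'(y)^2}}\,\big(x-\Gamma(y)\big).
\]
Then $\|\xi-x\|_{C^2}=O(\eta)$ uniformly in $n$. So $\xi$ is increasing in $x$, and it vanishes exactly on the curve $x=\Gamma(y)$. On this curve $|\nabla\xi|^2=1-\eta^3$, and hence $|\nabla\xi|^2=1-\eta^3+O(\eta|\xi|)$ everywhere.

In the strip $|x|<\ell$, the function $\phi_0=v(\xi)$ solves $-\Delta\phi_0=V_0\phi_0$, where
\[
V_0=f_0(\xi)|\nabla\xi|^2-\frac{v'(\xi)}{v(\xi)}\Delta\xi.
\]
For $|x|\ge\rho/2$ we have $V_0=f_0(x)\le(\kappa+1)/2$. For $|x|\le\rho/2$ we have $|\xi|\le\rho/2$ and
\[
V_0=(1-\eta^3)\big(\kappa-(\kappa-1)|\xi|/\rho\big)+O(\eta|\xi|).
\]
We can therefore fix $\eta$, independently of $n$, so small that
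\[
1\le V_0\le\kappa-\eta^3\qquad\hbox{and}\qquad\Lambda:=\sqrt{1-\eta^3}\int_0^1\sqrt{1+\eta^2\gamma'(y)^2}\,dy>1.
\]

Consider the cell $D=(-\ell,\ell)\times(0,1)$. Since $\partial_y\phi_0=0$ at $y=0$ and $y=1$,
\[
p(t):=\int_{D\cap\{\phi_0>t\}}(-\Delta\phi_0)=\int_{\overline D\cap\{\phi_0=t\}}|v'(\xi)|\,|\nabla\xi|\,d\sigma.
\]
Thus $p(0)=2p_0$ and $p(t_1)=2p_1$. As $t\to1$, the two level curves converge in $C^1$ to the curve $x=\Gamma(y)$, and $(v')^2/(1-v^2)\to\kappa$ on them. Hence $p(t)/\sqrt{\kappa(1-t^2)}\to2\Lambda$, and
\[
J(\phi_0,D)\to2t_1^2(\Lambda-1)>0\qquad\hbox{as }t_2\to1.
\]
Fix $t_2$ such that $J(\phi_0,D)>0$.

To close the ends, let $\zeta(y)=\eta^3\min\{1,{\rm dist}(y,[0,n])\}$, and let $A$ solve $A''+\zeta A=0$ with $A=1$ on $[0,n]$. Its first zeros on either side are $-L$ and $n+L$, where $L$ does not depend on $n$. On $R=(-\ell,\ell)\times(-L,n+L)$, put $\phi=A(y)\phi_0$. Since $A'\partial_y\phi_0\equiv0$, we have $-\Delta\phi=f\phi$ with $f=V_0+\zeta\in[1,\kappa]$. Finally, $J(\phi,R)-nJ(\phi_0,D)$ does not depend on $n$, so $J(\phi,R)>0$ for large $n$.
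\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Take $t_2$, $R$, $f$ and $\phi$ from Lemma \ref{J2}. Mollify $g_0(t-2\E)$ at scale $\E$ and add $\E(t^2-2)$. The result is strictly below $g_0$ on $[0,1]$, and converges to $g_0$ there pointwise and boundedly as $\E\to0$. Taking $\E$ small and multiplying by a positive constant, we obtain a smooth function $g$ with the following properties:
\begin{itemize}
\item[(i)] $g(0)=-1$, and $g'(t)/t$ is smooth and bounded below by a positive constant on $[0,\infty)$;
\item[(ii)] $\int Vu\,g(u)<0$ for all $u$ and $V$ as in Lemma \ref{J1};
\item[(iii)] $\int_Rf\phi\,g(\phi)>0$.
\end{itemize}

For a smooth convex domain $\Omega\subset R$, let $\psi_\Omega$ be the first Dirichlet eigenfunction with weight $f$, normalized to have maximum $1$ and extended by zero. As $\Omega$ increases to $R$, the eigenvalues converge to $1$. Interior estimates and the bound $\psi_\Omega\le Cw_R$ then show that $\psi_\Omega\to\phi$ uniformly. By (iii), we can fix $\Omega$ such that
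\begin{equation}\label{positive}
\int_\Omega f\psi_\Omega\,g(\psi_\Omega)>0.
\end{equation}

For $K>0$ define
\[
F_K(t)=1+Kt+\int_0^t(t-s)\frac{g'(s)}s\,ds.
\]
This is a regular nonlinearity with $F_K''>0$ and $tF_K'-F_K=g$, so $t_{F_K}$ does not depend on $K$. As $K\to\infty$, $F_K(t)/K\to t$ in $C^1_{\rm loc}$. Since $F_K'\ge K$, a semi-stable solution on a domain $D$ with profile at least $1$ has $K\lambda\le\lambda_1(D)$. We claim that for $F=F_K$ and $K$ large,
\begin{equation}\label{gap}
\PD(\Omega,f)\le1<d_1(\kappa).
\end{equation}

Suppose the first inequality fails along a sequence $K\to\infty$. By elliptic estimates, a subsequence of the minimal solutions with maximum $1$ converges in $C^1(\overline\Omega)$ to a nonnegative eigenfunction with weight $f$ and maximum $1$. This limit is $\psi_\Omega$, so (\ref{testu}) contradicts (\ref{positive}).

Suppose the second inequality fails along a sequence $K\to\infty$. Choose profiles $1\le f_K\le\kappa$ on $(-1,1)$ whose extremal solutions $u_K$ satisfy $t_{F_K}<\max u_K\le1+1/K$. Let $\phi_K$ be the eigenfunctions of Lemma \ref{degenerate}, normalized by $\max\phi_K=\max u_K$. Along a subsequence, $K\lambda^*\to a$, $K\lambda^*f_K\to V$ weak-$*$ in $L^\infty$, and $u_K$ and $\phi_K$ converge in $C^1$. Here $a\le V\le\kappa a$. Both limits are nonnegative Dirichlet solutions of $-u''=Vu$ with the same maximum, which lies in $(0,1]$. Hence $a>0$ and the two limits coincide. Identity (\ref{identity}) gives $\int Vu\,g(u)=0$, contrary to (ii).

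This proves (\ref{gap}), and with it the theorem for $N=2$. For $N\ge3$ we apply Lemma \ref{lift} repeatedly. The resulting domains are convex, because $\sqrt{w_\omega}$ is concave on every convex domain $\omega$ (see \cite{K}).
\end{proof}

\begin{remark}\rm
For $\kappa>1$ and $N\ge2$ we have determined the order of $d_N(\kappa)-t_F$, but not its exact value. In particular, we do not know whether $d_N(\kappa)=d_1(\kappa)$ for the two specific nonlinearities $(1-u)^{-2}$ and $e^u$.
\end{remark}

\end{document}
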